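\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\F}{\mathbb{F}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\pcrank}{pc-rank}
\DeclareMathOperator{\Mat}{Mat}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\adj}{adj}
\DeclareMathOperator{\tr}{tr}

\title{Edmonds' Problem over Partially Commuting Variables\\ in Single-Exponential Time}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $X=X_1\sqcup\dots\sqcup X_k$ be a set of variables that commute across parts and are free within each part, with $|X_i|\le n$. Arvind, Chatterjee and Mukhopadhyay computed the rank of an $s\times s$ linear matrix in such variables over $\Q$ in deterministic time $(ns)^{2^{O(k\log k)}}$. We reduce this to $(ns)^{O(k)}$. Our algorithm is black-box, is parallel, and works over every field. The exponent is optimal for matrix evaluations, since rank witnesses can require dimension $s^{\Omega(k)}$. The same bound holds for every commutation pattern whose dependent pairs are covered by $k$ cliques.

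As a consequence, equivalence of $k$-tape weighted automata is decidable in deterministic time $(ns)^{O(k)}$. This matches Worrell's randomized bound and answers a question of the above authors. We also decide equivalence in polynomial time over all trace monoids in which boundedly many letters commute pairwise, however many tapes are needed to describe them.
\end{abstract}

\section{Introduction}\label{sec:intro}

Edmonds' problem \cite{Edm67} asks for the rank of a linear matrix $T=A_0+\sum_{x\in X}A_xx$ with $A_x\in\Mat_s(\F)$. For commuting variables, a deterministic polynomial-time algorithm would imply circuit lower bounds \cite{KI04}. For freely noncommuting variables the singularity problem, called \textsc{NSingular}, is in P \cite{GGOW16,IQS18,HH21}, and it was recently placed in NC \cite{CGG26}.

Arvind, Chatterjee and Mukhopadhyay \cite{ACM24} studied the cases in between. The variable set is $X_{[k]}=X_1\sqcup\dots\sqcup X_k$ with $|X_i|\le n$, and two distinct variables commute exactly when they lie in different parts. In characteristic zero the algebra $\F\langle X_{[k]}\rangle$ has a universal skew field of fractions \cite{KVV20}, and $\pcrank(T)$ is the rank of $T$ over it. This rank can also be described through \emph{tensor points}, which substitute for each $x\in X_i$ a matrix
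\begin{equation}\label{eq:tensor}
I_{e_1}\otimes\dots\otimes I_{e_{i-1}}\otimes M_x\otimes I_{e_{i+1}}\otimes\dots\otimes I_{e_k},\qquad M_x\text{ of size }e_i\times e_i .
\end{equation}
That description makes sense over every field (Definition~\ref{def:rank}). We call $(e_1,\dots,e_k)$ the \emph{shape} of the point and $e_1\cdots e_k$ its \emph{dimension}. Throughout, $n,s\ge2$.

The main theorem of \cite{ACM24} computes $\pcrank(T)$ over $\Q$ in time $(ns)^{2^{O(k\log k)}}$, by a sequential white-box algorithm. We know of no later improvement. Our main result makes the exponent linear in $k$.

\begin{theorem}\label{thm:main}
Let $\F$ be any field and let $T$ be an $s\times s$ linear matrix over $X_{[k]}$.
\begin{enumerate}
\item[(a)] $\pcrank(T)$ can be computed deterministically with $(ns)^{O(k)}$ field operations. Over $\Q$ with $b$-bit coefficients the time is $(ns)^{O(k)}b^{O(1)}$, the problem is in NC for constant $k$, and it is in PSPACE when $k$ is part of the input.
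\item[(b)] There is an explicit set of $(ns)^{O(k)}$ tensor points of shape $(d,\dots,d)$, with $d\le 2(n+1)s^2+2$ and independent of $T$, on which the maximum rank of $T$ is exactly $d^k\pcrank(T)$. The points can be taken over any extension of $\F$ with at least $(ns)^{ck}$ elements, where $c$ is an absolute constant.
\end{enumerate}
\end{theorem}

\begin{remark}
The first question in \cite[Section~5]{ACM24} asks for an algorithm that interpolates between the noncommutative and commutative problems; the algorithm given there is slower than exhaustive search at the commutative end. With one variable in each part, Theorem~\ref{thm:main} takes time $s^{O(k)}$. This is the cost of exhaustive search, up to the constant in the exponent.
\end{remark}

For $k\le s^{1-\epsilon}$, evaluations of dimension $s^{\Omega(k)}$ cannot be avoided, even with randomness.

\begin{proposition}\label{prop:lower}
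For all $k\ge 1$ and $g\ge2$ there is a linear matrix of size $s=k(2g^2+g)$, with two variables in each part, that has $\pcrank$ equal to $s$ and is singular at every tensor point of dimension less than $g^k$. Here $g^k\ge(s/3k)^{k/2}$.
\end{proposition}

The partition can be replaced by an arbitrary commutation pattern. Let $\Gamma$ be a graph on a set $X$ of $n$ letters, whose edges are the commuting pairs. Two letters are \emph{dependent} if they are equal or non-adjacent. A \emph{$k$-cover} is a family $C_1,\dots,C_k$ of sets of pairwise dependent letters that covers every letter and every dependent pair. A \emph{representation} $W$ assigns square matrices over $\overline\F$ to the letters so that adjacent letters commute. Put
\[
\rank_\Gamma(T)=\sup_W\frac{\rank T(W)}{\dim W}.
\]

\begin{theorem}\label{thm:graph}
For an $s\times s$ linear matrix $T$, the number $\rank_\Gamma(T)$ is an integer. Given a $k$-cover, it can be computed deterministically with $(ns)^{O(k)}$ field operations. When the $C_i$ are disjoint, it equals $\pcrank(T)$.
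\end{theorem}

\paragraph{Equivalence testing of weighted automata}
Words over $X$, taken modulo the commutations in $\Gamma$, are called \emph{traces}. A weighted automaton with $s$ states consists of a row vector $\mathbf u$, a column vector $\mathbf v$ and a matrix $L=\sum_xL_xx$, all of size $s$. It computes the series $\sum_{j\ge0}\mathbf uL^j\mathbf v$ over traces. Two automata are equivalent if they compute the same series. Over $X_{[k]}$ these are the $k$-tape weighted automata.

Equivalence of $k$-tape weighted automata is decidable \cite{HK91}, and Worrell \cite{Wor13} gave a randomized $(ns)^{O(k)}$ algorithm. Deterministic algorithms were given with time $(nks)^{O(k^2\log ns)}$ in \cite{ACDM21} and $(ns)^{2^{O(k\log k)}}$ in \cite{ACM24}. The second question in \cite[Section~5]{ACM24} is whether one can come close to Worrell's bound deterministically.

\begin{theorem}\label{thm:tapes}
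Equivalence of $k$-tape weighted automata with at most $s$ states can be decided deterministically with $(ns)^{O(k)}$ field operations. Algebraic branching programs (ABPs) of size $s$ over $X_{[k]}$ have a deterministic black-box identity test of the same cost.
\end{theorem}

The complexity of equivalence for general $\Gamma$ was raised in \cite{ACDM21}, where the deterministic algorithm needs a cover of bounded size. We show that it is enough to bound the clique number of $\Gamma$.

\begin{theorem}\label{thm:alpha}
Suppose that at most $\alpha$ distinct letters commute pairwise. Then equivalence of weighted automata with at most $s$ states can be decided deterministically with $s^{O(\alpha)}n^{O(\alpha^3)}$ field operations.
\end{theorem}

Always $\alpha\le k$, and the gap can be unbounded. If $\Gamma$ is a cycle on $n\ge5$ letters, then $\alpha=2$. But every cover has $k\ge\log_2n$, because no two letters can belong to exactly the same sets $C_i$.

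\subsection{Proof Idea}

Suppose we have a hitting point of polynomial dimension for $k=1$, and we substitute it for the parts one at a time. Each substitution enlarges the matrix, so the next part needs a larger point. The exponent then grows exponentially in $k$. We avoid this by keeping the matrix of size $s$ throughout and letting its coefficients lie in a skew field.

\paragraph{A hitting point over skew fields}
We show that a twisted block Hankel matrix, with blocks $q^{\ell m}A_{(\ell+m)\bmod(n+1)}$, detects noncommutative singularity. The proof works when the $A_j$ have entries in any skew field. The number of block rows, $d=O(ns^2)$, does not depend on that skew field.

\paragraph{Exchanging one part at a time}
Start with an unknown rank witness, of any dimension, and lift it to a tensor product of cyclic division algebras. Seen from part $i$, the other parts are just coefficients in a skew field. So the matrices of part $i$ can be exchanged for the hitting point, which we lift in turn. After $k$ exchanges the witness is explicit and has shape $(d,\dots,d)$.

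\paragraph{Removing the parameters}
The lifts introduce $2k$ commuting parameters. The determinant has degree about $d^k$ in each of them, so a grid search would cost $(ns)^{O(k^2)}$. However, this determinant is a norm from a division algebra, and the vertices of its Newton polytope are divisible by $d^k$. A Kronecker substitution with base $sd$ therefore isolates a vertex.

\subsection{Other Related Results}

For $k=1$, Chatterjee, Ghosh, Gurjar, Raj and Thierauf \cite{CGG26} put the noncommutative rank in NC using folded Wronskians, following Guruswami and Kopparty \cite{GK16}. Kopparty and Saraf \cite{KS26} gave a simpler variant of their matching criterion. Lemma~\ref{lem:hankel} is an argument of this kind, and we claim no novelty for NC membership when $k=1$. What we need is its validity over skew fields. Also for $k=1$, polynomial-size hitting sets are now known for formulas and ABPs \cite{OAI26,BLM26,Lu26}, and for rational formulas over $\Q$ \cite{OAI26}.

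Several other ingredients have precedents. Lifting to cyclic division algebras is the method of the regularity lemma \cite{IQS18}. Tensor products of such algebras appear in \cite{KVV20}, and hitting sets inside division algebras appear in \cite{ACM23}. Lemma~\ref{lem:newton} is an elementary relative of results on Newton polytopes of Dieudonn\'e determinants \cite{Kie20}. Theorem~\ref{thm:graph} combines the Schur-complement rank increment of \cite{ACM24} with tensor models like those of Charlesworth and Collins \cite{CC21}. The functions $h_{ab}$ in the proof of Theorem~\ref{thm:alpha} are the Heaviside functions of Varchenko and Gelfand \cite{VG87}. For $k=1$, a lower bound of the order in Proposition~\ref{prop:lower} is due to Derksen and Makam \cite{DM17}.

\subsection*{Organization.}
Section~\ref{sec:prelim} sets up ranks, division algebras and series. Section~\ref{sec:one} treats a single part over a skew field. Section~\ref{sec:proofs} proves the results stated above, and Section~\ref{sec:discussion} says what remains open.

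\section{Background and Notation}\label{sec:prelim}

Let $K=\overline\F$. Tensor points have entries in $K$. Vector spaces over a skew field are right vector spaces, and matrices act on columns. We often use the fact that specializing commuting indeterminates cannot increase the rank of a matrix, and that some specialization in $K$ preserves it.

\subsection{Partially Commutative Rank}

\begin{definition}\label{def:rank}
For a matrix $T$ over $\F\langle X_{[k]}\rangle$, let $\pcrank(T)$ be the largest $r$ such that some $r\times r$ submatrix of $T$ is invertible at some tensor point.
\end{definition}

In characteristic zero, a square matrix is invertible over the universal skew field if and only if it is invertible at some tensor point over $\F$ \cite[Proposition~3.8]{KVV20}. By Zariski density, points over $K$ give the same condition. So Definition~\ref{def:rank} agrees with the rank in \cite{ACM24}.

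A matrix is \emph{multi-affine} if its entries have degree at most one in each part $X_i$. Linear matrices are multi-affine.

\subsection{Cyclic Division Algebras}

Call a positive integer \emph{admissible} if it is nonzero in $\F$. For each admissible $e$, fix a primitive $e$-th root of unity $\omega_e\in K$, and put
\[
R_e=K\langle u,v\rangle/(uv-\omega_evu).
\]
Let $U=\diag(1,\omega_e,\dots,\omega_e^{e-1})$, and let $V$ be the cyclic shift that sends the $\ell$-th basis vector to the $(\ell+1)$-th. Then $UV=\omega_eVU$. The matrices $U^aV^b$ with $0\le a,b<e$ form a basis of $\Mat_e(K)$, and all but the identity have trace zero. The \emph{lift} of $M\in\Mat_e(K)$ is
\begin{equation}\label{eq:lift}
\widetilde M=\frac1e\sum_{a,b=0}^{e-1}\tr(MV^{-b}U^{-a})\,u^av^b\in R_e .
\end{equation}
Substituting $U,V$ for $u,v$ in $\widetilde M$ returns $M$.

For a shape $\mathbf e=(e_1,\dots,e_k)$ with admissible entries, let $\Delta=e_1\cdots e_k$. Let $R_{\mathbf e}=R_{e_1}\otimes_K\dots\otimes_KR_{e_k}$, with generators $u_i,v_i$. This algebra has a basis of monomials. A product of two monomials is a nonzero multiple of the monomial with the summed exponents, so $R_{\mathbf e}$ is a domain. It is a finite free module over the central polynomial ring generated by the $u_i^{e_i}$ and $v_i^{e_i}$. Inverting the nonzero elements of that ring gives a domain $D_{\mathbf e}$ of finite dimension over a field. Hence $D_{\mathbf e}$ is a skew field.

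Let $\xi_1,\dots,\xi_{2k}$ be commuting indeterminates. Sending $u_i$ and $v_i$ to $\xi_{2i-1}U$ and $\xi_{2i}V$, acting on the $i$-th tensor factor, defines a homomorphism
\[
\rho:D_{\mathbf e}\to\Mat_\Delta(K(\xi)).
\]
By Gaussian elimination over $D_{\mathbf e}$, every matrix $Q$ over $D_{\mathbf e}$ satisfies
\begin{equation}\label{eq:integral}
\rank\rho(Q)=\Delta\cdot\rank_{D_{\mathbf e}}Q .
\end{equation}

If $M$ is a tensor point of shape $\mathbf e$, then $T(\widetilde M)$ denotes the matrix over $R_{\mathbf e}$ obtained by substituting for each $x\in X_i$ the lift of $M_x$ in the $i$-th factor. The matrix $\rho(T(\widetilde M))$ is the value of $T$ at a tensor point with entries in $K[\xi]$. At $\xi=(1,\dots,1)$ it equals $T(M)$.

\begin{lemma}\label{lem:lift}
Suppose $\rank T(M)>(r-1)\dim M$ at some tensor point $M$. Then $T(\widetilde{M'})$ has rank at least $r$ for some tensor point $M'$ of admissible shape, and $\pcrank(T)\ge r$. In particular,
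\begin{equation}\label{eq:upper}
\rank T(M)\le\pcrank(T)\cdot\dim M\qquad\text{at every tensor point }M.
\end{equation}
\end{lemma}

\begin{proof}
In characteristic zero take $M'=M$. In characteristic $p$, replace each $M_x$ by the direct sum of $cp$ copies of $M_x$ and one $1\times1$ zero block. The new shape $(cpe_i+1)_i$ is admissible, and $T(M')$ has $(cp)^k$ copies of $T(M)$ as direct summands. So the strict inequality persists for large $c$.

Now $\rank\rho(T(\widetilde{M'}))>(r-1)\dim M'$. By \eqref{eq:integral}, $T(\widetilde{M'})$ has rank at least $r$, and hence has an invertible $r\times r$ submatrix. The image of this submatrix under $\rho$ stays invertible at some $\xi\in K^{2k}$. Thus $\pcrank(T)\ge r$.
\end{proof}

\subsection{Series over Traces}

Fix $\Gamma$ and a $k$-cover. We use the projection lemma \cite{Die90}: two words represent the same trace if and only if, for each $i$, they become equal after deleting the letters outside $C_i$.

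A \emph{product representation} has the form $W_x=W_{x,1}\otimes\dots\otimes W_{x,k}$, with $W_{x,i}=I$ whenever $x\notin C_i$. It is a representation because adjacent letters of $\Gamma$ lie in no common $C_i$. For the cover $C_i=X_i$ of $X_{[k]}$, the product representations are the tensor points.

\begin{lemma}\label{lem:detect}
For every nonzero series $S$ over traces, there is a product representation $W$ by strictly upper triangular matrices with $S(W)\ne0$.
\end{lemma}

\begin{proof}
Choose a trace $m$ with nonzero coefficient, and let $m_i$ be its projection to $C_i$. For $x\in C_i$, let $W_{x,i}$ be the transition matrix of $x$ in the path automaton that accepts only $m_i$. Each $W_x$ is strictly upper triangular, since $x$ lies in some $C_i$. By the projection lemma, the upper right entry of $S(W)$ is the coefficient of $m$.
\end{proof}

\begin{lemma}\label{lem:schur}
Let $Q=\begin{pmatrix}I_h-L&A\\B&C\end{pmatrix}$ be a linear matrix over $K$, where $L$ has no constant term. Let $S=C-\sum_{j\ge0}BL^jA$.
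\begin{enumerate}
\item[(a)] If $S=0$, then $\rank Q(W)\le h\dim W$ for every representation $W$.
\item[(b)] If $S\ne0$, then $\rank Q(W)>h\dim W$ for some product representation $W$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) Over the Laurent series field $K((\lambda))$, the upper left block of $Q(\lambda W)$ is invertible, with Schur complement $S(\lambda W)=0$. So the polynomial matrix $Q(\lambda W)$ has rank $h\dim W$. Now set $\lambda=1$.

(b) Apply Lemma~\ref{lem:detect} to a nonzero entry of $S$. Then $L(W)$ is nilpotent, and the Schur complement $S(W)$ is nonzero.
\end{proof}

\section{A Hitting Point for NSINGULAR over Skew Fields}\label{sec:one}

Fix the following parameters for this section and for Section~\ref{sec:rankproof}:
\[
N=n+1,\qquad d\in\{2Ns^2+1,\,2Ns^2+2\}\text{ admissible},\qquad\omega=\omega_d,\qquad q\in K\text{ with }q^N=\omega .
\]
Let $D$ be any skew field whose center contains $K$. A \emph{shrunk subspace} of matrices $A_0,\dots,A_n\in\Mat_r(D)$ is a subspace $E\subseteq D^r$ with $\dim\sum_jA_jE<\dim E$.

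\subsection{The Twisted Hankel Matrix}

\begin{lemma}\label{lem:hankel}
Let $1\le r\le s$ and $d'=d-2Nr$. If $A_0,\dots,A_n\in\Mat_r(D)$ have no shrunk subspace, then the block matrix
\[
\bigl(q^{\ell m}A_{(\ell+m)\bmod N}\bigr)_{0\le\ell<d,\ 0\le m<d'}
\]
has trivial kernel.
\end{lemma}

\begin{proof}
Suppose $(f_m)_{0\le m<d'}$ is a nonzero kernel vector, with $f_m\in D^r$. Let $E$ be the span of the $f_m$, and put $h=\dim E$ and $E'=\sum_jA_jE$. Then $1\le h\le r$ and $\dim E'\ge h$.

Let $w$ be a central indeterminate, and put $z=w^N$ and $f=\sum_mf_mw^m$. The space $E[w]$ is a free right $D[z]$-module of rank $Nh$. Define $D$-linear maps $\tau:E[w]\to E[w]$ and $\varepsilon:E[w]\to E'$ by
\[
\tau(gw^m)=q^mgw^{m+1},\qquad\varepsilon(gw^m)=A_{m\bmod N}\,g\qquad(g\in E).
\]
Put $\varepsilon_\ell=\varepsilon\circ\tau^\ell$. We have $\tau^\ell(gw^m)=q^{\ell m+\binom\ell2}gw^{m+\ell}$, so the kernel condition says that
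\begin{equation}\label{eq:kernel}
\varepsilon_\ell(f)=0\qquad(0\le\ell<d).
\end{equation}
Also, for $\phi\in E[w]$ and $a\in D[z]$,
\begin{equation}\label{eq:semilinear}
\tau(\phi\,a(z))=\tau(\phi)\,a(\omega z),\qquad\varepsilon_\ell(\phi\,a(z))=\varepsilon_\ell(\phi)\,a(\omega^\ell).
\end{equation}

\emph{Step 1: $f,\tau f,\dots,\tau^{Nh-1}f$ are independent over $D[z]$.}
Extend scalars to the skew field of fractions $D(z)$. By \eqref{eq:semilinear}, $\tau$ extends to a semilinear map. Let $\mathcal S$ be the $D(z)$-span of all the $\tau^jf$; it is invariant under $\tau$. For every $j\ge0$,
\[
\tau^{Nj}f=q^{\binom{Nj}2}\Bigl(\sum_m\omega^{jm}f_mw^m\Bigr)z^j .
\]
The elements $\omega^m$ with $0\le m<d'$ are distinct. Inverting a Vandermonde matrix therefore shows that each $f_mw^m$ lies in $\mathcal S$. Applying $\tau$ and dividing by powers of $z$, we get $f_mw^j\in\mathcal S$ for all $m$ and all $0\le j<N$. Hence $\dim\mathcal S=Nh$.

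If $\tau^jf$ lies in the span of $f,\dots,\tau^{j-1}f$, then this span is invariant under $\tau$, so it equals $\mathcal S$. This forces $j\ge Nh$, which proves Step 1.

\emph{Step 2: a dimension count.}
Let $\mathcal P\subset E[w]$ consist of the polynomials of degree less than $Nd+d'+Nh$. Consider the map
\[
\Psi=(\varepsilon_0,\dots,\varepsilon_{d-Nh}):\mathcal P\to(E')^{d-Nh+1}.
\]
Each $\varepsilon_\ell$ maps the polynomials of degree less than $N$ onto $E'$. Multiply such polynomials by the Lagrange polynomials in $z$ for the distinct points $\omega^0,\dots,\omega^{d-Nh}$. The products have degree less than $Nd$ in $w$, so \eqref{eq:semilinear} shows that $\Psi$ is onto.

By \eqref{eq:kernel} and \eqref{eq:semilinear}, the kernel of $\Psi$ contains every sum $\sum_{j<Nh}(\tau^jf)\,a_j(z)$ with $\deg a_j<d$. These sums lie in $\mathcal P$, and by Step 1 they form a space of dimension $Nhd$ over $D$. Therefore
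\[
h(d-Nh+1)\le\dim\mathcal P-Nhd=h(d'+Nh).
\]
This gives $d<d'+2Nh\le d'+2Nr=d$, a contradiction.
\end{proof}

\subsection{The Hitting Point}

For an indeterminate $\theta$ and $0\le j\le n$, define the $d\times d$ matrix $P_j(\theta)$ by
\[
P_j(\theta)[\ell,m]=\begin{cases}\theta^{\ell m}&\text{if }\ell+m\equiv j\pmod N,\\0&\text{otherwise,}\end{cases}\qquad 0\le\ell,m<d.
\]
Their sum is the Vandermonde matrix $\Lambda(\theta)=(\theta^{\ell m})$. For $1\le j\le n$ put
\[
H_j(\theta)=\adj(\Lambda(\theta))\,P_j(\theta)\in\Mat_d(\Z[\theta]).
\]

\begin{corollary}\label{cor:point}
If $1\le r\le s$ and $A_0,\dots,A_n\in\Mat_r(D)$ have no shrunk subspace, then
\[
\rank_D\Bigl(A_0\otimes I_d+\sum_{j=1}^nA_j\otimes H_j(q)\Bigr)>(r-1)d .
\]
\end{corollary}

\begin{proof}
The elements $q^\ell$ with $0\le\ell<d$ have distinct $N$-th powers, so $\delta=\det\Lambda(q)$ is nonzero. Put $A_0'=\delta^{-1}A_0$ and $A_j'=A_0'+A_j$ for $j\ge1$. These matrices also have no shrunk subspace. By Lemma~\ref{lem:hankel}, the matrix
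\[
\sum_{j=0}^nA_j'\otimes P_j(q)=A_0'\otimes\Lambda(q)+\sum_{j=1}^nA_j\otimes P_j(q)
\]
has rank at least $r(d-2Nr)$. This exceeds $(r-1)d$ because $d>2Nr^2$. Now multiply on the left by the invertible matrix $I_r\otimes\adj\Lambda(q)$.
\end{proof}

\section{Proofs of the Main Theorems}\label{sec:proofs}

\subsection{Computing the Partially Commutative Rank}\label{sec:rankproof}

We prove Theorem~\ref{thm:main} for all multi-affine matrices. Such a matrix is given by at most $(n+1)^k$ coefficient matrices. Adding unused variables, we may write $X_i=\{x_{i,1},\dots,x_{i,n}\}$.

\subsubsection{The exchange step}

\begin{lemma}\label{lem:exchange}
Let $T$ be an $r\times r$ multi-affine matrix with $1\le r\le s$. Let $M$ be a tensor point of admissible shape such that $T(\widetilde M)$ is invertible. Fix $i$, and form $M'$ by assigning $H_j(q)$ to $x_{i,j}$ for each $j$, leaving the other parts unchanged. Then $T(\widetilde{M'})$ is invertible.
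\end{lemma}

\begin{proof}
Let $\mathbf e$ be the shape of $M$. Let $D\subseteq D_{\mathbf e}$ be the skew field built from the parts other than $i$, with $D=K$ if $k=1$. Let $\rho'$ be its representation, of dimension $\Delta'=\prod_{j\ne i}e_j$. Since $T$ is multi-affine, substituting the lifts for these parts turns it into
\[
A_0+\sum_{j=1}^nA_jx_{i,j},\qquad A_j\in\Mat_r(D).
\]

Let $E\subseteq D^r$ be a subspace and put $E'=\sum_jA_jE$. The lifts $m_j=\widetilde{M_{x_{i,j}}}$ commute with $D$. So for $g\in E$,
\[
T(\widetilde M)g=A_0g+\sum_j(A_jg)m_j\in E'D_{\mathbf e}.
\]
Thus $T(\widetilde M)$ maps $ED_{\mathbf e}$ injectively into $E'D_{\mathbf e}$. Extension of scalars preserves dimension, so $\dim E'\ge\dim E$. Hence the $A_j$ have no shrunk subspace.

By Corollary~\ref{cor:point} and \eqref{eq:integral},
\[
\rank\rho'\Bigl(A_0\otimes I_d+\sum_jA_j\otimes H_j(q)\Bigr)>(r-1)d\Delta' .
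\]
Up to the order of the tensor factors, this matrix is $\rho(T(\widetilde{M'}))$ specialized at $\xi_{2i-1}=\xi_{2i}=1$. As $\dim M'=d\Delta'$, equation \eqref{eq:integral} shows that $T(\widetilde{M'})$ has rank greater than $r-1$.
\end{proof}

\subsubsection{The parameter removal step}

Put $\beta=sd$ and $\Delta=d^k$.

\begin{lemma}\label{lem:newton}
Let $r\le s$. Let $Q$ be an $r\times r$ matrix over $R_{(d,\dots,d)}$ that is invertible over $D_{(d,\dots,d)}$, and whose entries have degree less than $d$ in every $u_i$ and $v_i$. Then $\rho(Q)$ is invertible over $K(t)$ after the substitution $\xi_j=t^{\beta^{j-1}}$.
\end{lemma}

\begin{proof}
Let $\Phi=\det\rho(Q)\in K[\xi]$. It is nonzero, and its degree in each variable is less than $\beta\Delta$.

Fix any total order on $\Z^{2k}$ that is compatible with addition. We claim that the leading exponent of $\Phi$ lies in $\Delta\Z^{2k}$. For nonzero $a\in R_{(d,\dots,d)}$ we have $\rho(a)=\sum_\gamma\xi^\gamma C_\gamma$, where each constant matrix $C_\gamma$ is zero or invertible. So the leading exponent of $\det\rho(a)$ is $\Delta$ times the leading exponent of $a$. Over the skew field, $Q$ is a product of transvections and invertible diagonal matrices. Every nonzero element of the skew field is a quotient of two such elements $a$. Hence $\Phi$ is a product of factors $(\det\rho(a))^{\pm1}$. Leading exponents add under multiplication, and the claim follows.

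Let $\lambda(\gamma)=\sum_j\beta^{j-1}\gamma_j$. Among the exponents of $\Phi$ that maximize $\lambda$, take the lexicographically largest and the lexicographically smallest. Each is the leading exponent for an order that first compares $\lambda$ and then breaks ties by the lexicographic order or its reverse. By the claim, both lie in $\Delta\cdot\{0,\dots,\beta-1\}^{2k}$. But $\lambda$ is injective on that set, so they coincide. Thus exactly one monomial of $\Phi$ maximizes $\lambda$, and it survives the substitution.
\end{proof}

\subsubsection{The algorithm}

Let $U_\theta=\diag(1,\theta^N,\dots,\theta^{N(d-1)})$, and let $V$ be the cyclic shift of size $d$. Let $G(\theta,t)$ be the tensor point that assigns to $x_{i,j}$ the matrix
\[
G_{i,j}(\theta,t)=\frac1d\sum_{a,b=0}^{d-1}\tr\bigl(H_j(\theta)V^{d-b}U_\theta^{d-a}\bigr)\;t^{(a+b\beta)\beta^{2i-2}}\;U_\theta^aV^b .
\]
The entries of $d\,G_{i,j}$ are integer polynomials with coefficients of $d^{O(1)}$ bits. Their degree is $O(d^3)$ in $\theta$ and less than $\beta^{2k}$ in $t$.

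\begin{theorem}\label{thm:generic}
For every $s\times s$ multi-affine matrix $T$ over $\F\langle X_{[k]}\rangle$,
\[
\rank_{\F(\theta,t)}T(G(\theta,t))=d^k\pcrank(T).
\]
\end{theorem}

\begin{proof}
The upper bound follows from \eqref{eq:upper} by specializing $\theta$ and $t$ in $K$.

For the lower bound, let $r=\pcrank(T)\ge1$, and pass to an $r\times r$ submatrix that is invertible at some tensor point. By Lemma~\ref{lem:lift}, it is invertible at the lift of a point of admissible shape. Apply Lemma~\ref{lem:exchange} for $i=1,\dots,k$ in turn. The submatrix is then invertible at the lift of the point $x_{i,j}\mapsto H_j(q)$.

Since the submatrix is multi-affine, its value there has degree less than $d$ in every $u_i$ and $v_i$. So Lemma~\ref{lem:newton} applies. By \eqref{eq:lift} and $U_q=U$, the matrix obtained in that lemma is the value of the submatrix at $G(q,t)$. Hence $\rank T(G(q,t))\ge rd^k$. Replacing $q$ by the indeterminate $\theta$ cannot lower the rank.
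\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
The matrix $T(G(\theta,t))$ has size $sd^k=(ns)^{O(k)}$, and all its minors have degree $(ns)^{O(k)}$. Let $S$ be a set of field elements whose size exceeds this degree. A nonzero minor does not vanish on all of $S^2$. By Theorem~\ref{thm:generic} and \eqref{eq:upper}, the points $G(\theta_0,t_0)$ with $(\theta_0,t_0)\in S^2$ satisfy (b).

For (a), we compute the rank in Theorem~\ref{thm:generic}. Mulmuley \cite{Mul87} reduces rank over any field to a characteristic polynomial in one additional indeterminate, and Berkowitz \cite{Ber84} computes characteristic polynomials without division. We thus compute with polynomials over $\F$ in a constant number of variables and of degree $(ns)^{O(k)}$. This takes $(ns)^{O(k)}$ field operations and needs no field extension.

Over $\Q$, take $S$ to be an initial segment of the positive integers. We need the ranks of $(ns)^{O(k)}$ rational matrices of size $(ns)^{O(k)}$, with entries of $(ns)^{O(k)}b$ bits. Forming these matrices requires only determinants, iterated sums and iterated products. These operations and matrix rank are all in logspace-uniform NC. The computation therefore takes time $(ns)^{O(k)}b^{O(1)}$, and its depth and space are polynomial in $k\log(ns)+\log b$. This gives the NC and PSPACE bounds.
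\end{proof}

\subsection{The Lower Bound on Witnesses}

\begin{proof}[Proof of Proposition~\ref{prop:lower}]
For noncommuting $x,y$, let $C$ be the $g\times g$ matrix with entry $y^bx^a$ in row $a$ and column $b$, where $0\le a,b<g$. If $x$ and $y$ are matrices of size less than $g$, the Cayley--Hamilton theorem gives a nontrivial relation $\sum_{a<g}c_ax^a=0$. The same relation holds among the block rows of $C$, so $C$ is singular.

Now take $y=U$ and $x=V$ of admissible size $e\ge g$. Then $y^bx^a=\omega_e^{ab}x^ay^b$. So $C$ is a block Vandermonde matrix multiplied by two invertible block diagonal matrices, and it is invertible.

To linearize $C$, index coordinates by pairs $(a,b)$. Define $0/1$ matrices whose nonzero entries are
\[
\Sigma_y[(a,b),(a,b+1)],\qquad\Sigma_x[(a,b),(a-1,b)],\qquad E[a,(a,0)],\qquad E'[(0,b),b].
\]
Then $C=E(I-y\Sigma_y)^{-1}(I-x\Sigma_x)^{-1}E'$. Consider the linear matrix
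\[
\begin{pmatrix}I-y\Sigma_y&-I&0\\0&I-x\Sigma_x&E'\\E&0&0\end{pmatrix}
\]
of size $2g^2+g$. Its leading block of size $2g^2$ is always invertible, with Schur complement $-C$. Take the direct sum of $k$ copies of this matrix, one in each part. The sum is invertible at some tensor point, and only at points with $e_i\ge g$ for every $i$.
\end{proof}

\subsection{Arbitrary Commutation Graphs}

\begin{proof}[Proof of Theorem~\ref{thm:graph}]
For $J\ge0$, form $T^{[J]}$ from $T$ by the substitution
\[
x\ \longmapsto\ \sum_{j=1}^J\ \prod_{i\,:\,x\in C_i}x^{(i,j)},
\]
where the new variables $x^{(i,j)}$ with a given $i$ form part $i$. The matrix $T^{[J]}$ is multi-affine of size $s$, with at most $nJ$ variables in each part. Put $r_J=\pcrank(T^{[J]})$. We show that $r_s=\rank_\Gamma(T)$. The algorithm is then the one in Section~\ref{sec:rankproof}. For disjoint $C_i$, the substitution is linear within each part, so $r_s=\pcrank(T)$.

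A tensor point for $T^{[J]}$ induces a representation $\psi$ of the letters, and the value of $T^{[J]}$ at that point is $T(\psi)$. So $r_J\le\rank_\Gamma(T)\le s$. Clearly $r_J\le r_{J+1}$. It therefore suffices to prove that $r_J<\rank_\Gamma(T)$ implies $r_{J+1}>r_J$.

Write $r=r_J$, and choose a representation $W'$ with $\rank T(W')>r\dim W'$. Choose $\psi$, induced by a tensor point of dimension $\Delta$, with $\rank T(\psi)=r\Delta$. For $\epsilon\in K$, the representation $\epsilon\psi$ is also induced by a tensor point: scale one factor in each product. By \eqref{eq:upper}, all but finitely many $\epsilon$ satisfy both
\[
\rank T(\epsilon\psi)=r\Delta\qquad\text{and}\qquad\rank T(\epsilon\psi\otimes I+I\otimes W')>r\Delta\dim W' .
\]
Indeed, the first statement holds at $\epsilon=1$ and the second at $\epsilon=0$. Fix such an $\epsilon$, and put
\[
Q=T(\epsilon\psi)+\sum_x(A_x\otimes I_\Delta)\,x .
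\]
Then $Q(W)=T(\epsilon\psi\otimes I+I\otimes W)$ for every representation $W$.

Constant row and column operations bring $Q$ to the form in Lemma~\ref{lem:schur}, with $h=r\Delta$. By part (a) of that lemma and the choice of $W'$, the series $S$ is nonzero. By part (b), some product representation $W$ satisfies $\rank Q(W)>r\Delta\dim W$.

Up to the order of the tensor factors, $\epsilon\psi\otimes I+I\otimes W$ is induced by a tensor point for $T^{[J+1]}$. In part $i$, tensor the old matrices with the identity, and assign $I\otimes W_{x,i}$ to $x^{(i,J+1)}$. Now \eqref{eq:upper} gives $r_{J+1}>r$.
\end{proof}

\subsection{Equivalence of Weighted Automata}

The difference of two automata is an automaton with at most $2s$ states. So it is enough to test whether one automaton computes the zero series.

\subsubsection{Multi-tape automata}

\begin{proof}[Proof of Theorem~\ref{thm:tapes}]
For an automaton with $s$ states, let $Q=\begin{pmatrix}I_s-L&\mathbf v\\\mathbf u&0\end{pmatrix}$. By Lemma~\ref{lem:schur} and \eqref{eq:upper}, the series is nonzero if and only if $\pcrank(Q)=s+1$. Theorem~\ref{thm:main} decides this.

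An ABP with $s$ nodes computes $f=\mathbf u(I_s-L)^{-1}\mathbf v$, where $L$ is a strictly upper triangular matrix of affine forms. For the corresponding $Q$ and every tensor point $M$,
\[
\rank Q(M)=s\dim M+\rank f(M).
\]
If $f\ne0$, then Lemma~\ref{lem:detect} and \eqref{eq:upper} give $\pcrank(Q)=s+1$. So $f$ is nonzero, and in fact invertible, at one of the points of Theorem~\ref{thm:main}(b) for size $s+1$.
\end{proof}

\subsubsection{Boundedly many commuting letters}

We reduce to $\alpha$ tapes. The new automaton guesses a partition of its input into $\alpha$ chains. It uses a finite control to test the relative order of marked letters on different chains.

For each $i\in[\alpha]$, the control has a \emph{chain register}. For each pair $\{i,j\}\subseteq[\alpha]$, it has a \emph{pair register} with a counter modulo $4$. Every register holds a letter or is blank. Initially all registers are blank and all counters are $0$. There are $n^{O(\alpha^2)}$ control states.

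A \emph{move} is a triple $(x,i,B)$ with $x\in X$, $i\in[\alpha]$ and $B\subseteq[\alpha]\setminus\{i\}$. It is \emph{legal} under the following conditions.
\begin{enumerate}
\item Chain register $i$ is blank or holds a letter dependent on $x$.
\item For each $j\in B$, let $c$ be the counter of $\{i,j\}$. If $c\in\{0,3\}$ then $i<j$, and if $c\in\{1,2\}$ then $i>j$. If $c$ is odd, the pair register holds a letter dependent on $x$.
\end{enumerate}
A legal move writes $x$ into chain register $i$ and into the pair registers $\{i,j\}$ with $j\in B$. It also increments the counters of these pairs. Let $\Theta_{x,i,B}$ be the $0/1$ transition matrix of the move, and put
\[
\varphi(x)=\sum_{i,B}\Theta_{x,i,B}\;y_{x,i,B},
\]
where $y_{x,i,B}$ is a new variable in part $i$.

\begin{lemma}\label{lem:hom}
If $x$ and $x'$ are adjacent in $\Gamma$, then $\varphi(x)$ and $\varphi(x')$ commute.
\end{lemma}

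\begin{proof}
Consider moves $(x,i,B)$ and $(x',i',B')$. If $i=i'$, condition 1 forbids one to follow the other, so both products are zero.

Suppose $i\ne i'$, $i'\in B$ and $i\in B'$. Two successive moves on a pair register come from different chains only when the second move sees an odd counter. Condition 2 then requires dependent letters, so again both products are zero.

In all other cases, the moves use disjoint registers and their variables lie in different parts. So the two terms commute.
\end{proof}

Hence $\varphi$ extends multiplicatively to traces. For a series $f=\sum_mc_mm$ over traces, put
\[
\widehat f=\sum_mc_m\,\mathbf e^{\mathsf T}\varphi(m)\mathbf 1,
\]
where $\mathbf e$ is the indicator vector of the initial control state and $\mathbf 1$ is the all-ones vector. This is a well-defined series over $\alpha$ parts, because $\varphi$ preserves degree.

\begin{lemma}\label{lem:inject}
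If $f\ne0$, then $\widehat f\ne0$.
\end{lemma}

\begin{proof}
Take a word whose trace has a nonzero coefficient in $f$. Let $\Omega$ be its set of positions, and let $x_p$ be the letter at position $p$. Join two positions by an edge if their letters are dependent, and orient the edges from left to right. Independent sets in this graph have size at most $\alpha$.

The Gallai--Milgram theorem \cite{GM60} states that the vertices of a digraph with independence number at most $\alpha$ can be partitioned into at most $\alpha$ directed paths. Fix such paths $\Omega_1,\dots,\Omega_\alpha$, allowing empty ones. Let $\mathcal O$ be the set of acyclic orientations of the graph in which these paths keep their direction. The topological orders of any $o\in\mathcal O$ spell exactly the words of one trace, which we call $m(o)$. The function $o\mapsto c_{m(o)}$ on $\mathcal O$ is not identically zero.

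Fix $i<j$. For an edge $ab$ with $a\in\Omega_i$ and $b\in\Omega_j$, let $h_{ab}(o)$ be $1$ if $o$ directs it from $a$ to $b$, and $0$ otherwise. A \emph{ladder} is a possibly empty sequence of such edges $a_1b_1,a_2b_2,\dots$ in which both endpoints move strictly forward along their paths. Its \emph{zigzag function} is
\[
Z=h_{a_1b_1}(1-h_{a_2b_2})\,h_{a_3b_3}(1-h_{a_4b_4})\cdots .
\]

\emph{Step 1: products $\prod_{i<j}Z_{ij}$, with one ladder for each pair, span all functions on $\mathcal O$.}
Fix a pair $i<j$. If $a'\le a$ on $\Omega_i$ and $b\le b'$ on $\Omega_j$, then acyclicity gives $h_{ab}h_{a'b'}=h_{ab}$. By deleting redundant factors, every product of functions $h_{ab}$ for this pair becomes a product over a ladder. The product over a ladder equals $\pm Z$ plus a linear combination of products with fewer factors. By induction on the number of factors, the zigzag functions span all products for this pair.

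So the products $\prod_{i<j}Z_{ij}$ span all polynomials in the functions $h_{ab}$. These functions separate the points of $\mathcal O$, because an edge within one path has a forced direction. Step 1 follows.

\emph{Step 2: each sum $\sum_{o\in\mathcal O}c_{m(o)}\prod_{i<j}Z_{ij}(o)$ is a coefficient of $\widehat f$.}
Fix the ladders. For $p\in\Omega_i$, let $B_p$ be the set of $j$ such that $p$ is an endpoint in the ladder for $\{i,j\}$. Let $\mu$ be the monomial whose $i$-th component is the product of the variables $y_{x_p,i,B_p}$ along $\Omega_i$.

Fix a trace $m$ and a word $w$ that represents it. The sequences of moves that read $w$ and output $\mu$, legal or not, correspond to the orderings of $\Omega$ that spell $w$ and respect each path. These orderings correspond bijectively to the $o\in\mathcal O$ with $m(o)=m$. Indeed, such an $o$ has a topological order spelling $w$, and that order is unique because positions with equal letters are joined by edges.

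Condition 1 always holds for these sequences, since consecutive letters on a path are dependent. Condition 2 holds for a pair $i<j$ exactly when the endpoints of its ladder occur in the order
\[
a_1,b_1,b_2,a_2,a_3,b_3,b_4,a_4,\dots .
\]
The counter forces this order, and in this order the dependence tests succeed because each $a_\nu b_\nu$ is an edge. This order occurs exactly when $Z_{ij}(o)=1$. So the coefficient of $\mu$ in $\widehat f$ is the sum in Step 2.

By Step 1, at least one of these sums is nonzero.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:alpha}]
If the automaton $(\mathbf u,L,\mathbf v)$ computes $f$, then
\[
\Bigl(\mathbf u\otimes\mathbf e^{\mathsf T},\ \sum_xL_x\otimes\varphi(x),\ \mathbf v\otimes\mathbf 1\Bigr)
\]
computes $\widehat f$. This is an $\alpha$-tape automaton with $s\,n^{O(\alpha^2)}$ states and at most $n2^\alpha$ letters on each tape. By Lemma~\ref{lem:inject}, $f=0$ if and only if $\widehat f=0$. Theorem~\ref{thm:tapes} decides this with $s^{O(\alpha)}n^{O(\alpha^3)}$ field operations. If $\alpha$ is not given, exhaustive search finds the clique number of $\Gamma$ within the same bound.
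\end{proof}

\section{Discussion}\label{sec:discussion}

Theorem~\ref{thm:main} and Proposition~\ref{prop:lower} determine the exponent for matrix evaluations up to a constant factor. The following questions are not settled here.

\begin{enumerate}
\item Proposition~\ref{prop:lower} does not bound white-box algorithms. A deterministic exponent $o(k)$ would, however, also have consequences for commuting variables. Given a symbolic matrix with a multilinear determinant in $\nu$ variables, split the variables into $k$ blocks and replace those in block $i$ by $x_i,x_i^2,x_i^4,\dots$. After linearization, the size grows by a factor $2^{\nu/k}$ times a polynomial. So for every $\epsilon>0$, such determinants could be tested in time $2^{\epsilon\nu}$ times a polynomial.

\item The third question of \cite{ACM24} concerns an unbounded number of tapes. We obtain a PSPACE bound, which also covers the rank problem, and polynomial time for automata when $\alpha$ is bounded. We have neither a randomized polynomial-time algorithm nor a hardness proof for the general case. By Proposition~\ref{prop:lower}, a polynomial-time rank algorithm could not simply evaluate $T$ at explicit tensor points.

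\item Can the bound in Theorem~\ref{thm:alpha} be improved to $(ns)^{O(\alpha)}$? Can $\rank_\Gamma$ be computed in polynomial time when only $\alpha$ is bounded?
\end{enumerate}

\begin{thebibliography}{ACDM21}\small

\bibitem[ACDM21]{ACDM21} V.~Arvind, A.~Chatterjee, R.~Datta, P.~Mukhopadhyay. Equivalence testing of weighted automata over partially commutative monoids. MFCS 2021. arXiv:2002.08633.

\bibitem[ACM23]{ACM23} V.~Arvind, A.~Chatterjee, P.~Mukhopadhyay. Black-box identity testing of noncommutative rational formulas in deterministic quasipolynomial time. ECCC TR23-147, 2023.

\bibitem[ACM24]{ACM24} V.~Arvind, A.~Chatterjee, P.~Mukhopadhyay. Trading determinism for noncommutativity in Edmonds' problem. ECCC TR24-073, 2024.

\bibitem[Ber84]{Ber84} S.~Berkowitz. On computing the determinant in small parallel time using a small number of processors. \emph{Inform. Process. Lett.} 18, 1984.

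\bibitem[BLM+26]{BLM26} S.~Bhardwaj, F.~Lakhani, P.~Mukhopadhyay, R.~Saptharishi, P.~Shastri, A.~K.~Sinhababu. Hitting sets from derivations: Waring rank and noncommutative ABPs. arXiv:2609.34436, 2026.

\bibitem[CC21]{CC21} I.~Charlesworth, B.~Collins. Matrix models for $\varepsilon$-free independence. \emph{Arch. Math.} 116, 2021.

\bibitem[CGG+26]{CGG26} A.~Chatterjee, S.~Ghosh, R.~Gurjar, R.~Raj, T.~Thierauf. Bipartite matching is in NC. ECCC TR26-100, 2026.

\bibitem[Die90]{Die90} V.~Diekert. \emph{Combinatorics on Traces}. LNCS 454, Springer, 1990.

\bibitem[DM17]{DM17} H.~Derksen, V.~Makam. Polynomial degree bounds for matrix semi-invariants. \emph{Adv. Math.} 310, 2017.

\bibitem[Edm67]{Edm67} J.~Edmonds. Systems of distinct representatives and linear algebra. \emph{J. Res. Nat. Bur. Standards} 71B, 1967.

\bibitem[GGOW16]{GGOW16} A.~Garg, L.~Gurvits, R.~Oliveira, A.~Wigderson. A deterministic polynomial time algorithm for non-commutative rational identity testing. FOCS 2016.

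\bibitem[GK16]{GK16} V.~Guruswami, S.~Kopparty. Explicit subspace designs. \emph{Combinatorica} 36, 2016.

\bibitem[GM60]{GM60} T.~Gallai, A.~N.~Milgram. Verallgemeinerung eines graphentheoretischen Satzes von R\'edei. \emph{Acta Sci. Math. (Szeged)} 21, 1960.

\bibitem[HH21]{HH21} M.~Hamada, H.~Hirai. Computing the nc-rank via discrete convex optimization on CAT(0) spaces. \emph{SIAM J. Appl. Algebra Geom.} 5, 2021.

\bibitem[HK91]{HK91} T.~Harju, J.~Karhum\"aki. The equivalence problem of multitape finite automata. \emph{Theoret. Comput. Sci.} 78, 1991.

\bibitem[IQS18]{IQS18} G.~Ivanyos, Y.~Qiao, K.~V.~Subrahmanyam. Constructive non-commutative rank computation is in deterministic polynomial time. \emph{Comput. Complexity} 27, 2018.

\bibitem[KI04]{KI04} V.~Kabanets, R.~Impagliazzo. Derandomizing polynomial identity tests means proving circuit lower bounds. \emph{Comput. Complexity} 13, 2004.

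\bibitem[Kie20]{Kie20} D.~Kielak. The Bieri--Neumann--Strebel invariants via Newton polytopes. \emph{Invent. Math.} 219, 2020.

\bibitem[KS26]{KS26} S.~Kopparty, S.~Saraf. On the CGGRT criterion for detecting bipartite perfect matchings in NC. ECCC TR26-119, 2026.

\bibitem[KVV20]{KVV20} I.~Klep, V.~Vinnikov, J.~Vol\v{c}i\v{c}. Multipartite rational functions. \emph{Doc. Math.} 25, 2020.

\bibitem[Lu26]{Lu26} Z.~Lu. Explicit matrix hitting points for noncommutative algebraic branching programs. arXiv:2610.37677, 2026.

\bibitem[Mul87]{Mul87} K.~Mulmuley. A fast parallel algorithm to compute the rank of a matrix over an arbitrary field. \emph{Combinatorica} 7, 1987.

\bibitem[OAI26]{OAI26} OpenAI. One rational matrix hitting point for noncommutative formulas; Polynomial hitting lists for noncommutative rational formulas; Uniform matrix hitting points in every positive characteristic. Preprints, github.com/openai/math, 2026.

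\bibitem[VG87]{VG87} A.~N.~Varchenko, I.~M.~Gelfand. Heaviside functions of a configuration of hyperplanes. \emph{Funct. Anal. Appl.} 21, 1987.

\bibitem[Wor13]{Wor13} J.~Worrell. Revisiting the equivalence problem for finite multitape automata. ICALP 2013.

\end{thebibliography}

\end{document}
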